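\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\title{Strong Revenue Monotonicity Beyond Matroids,\\ up to an Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer holds a prior that underestimates the bidders' values, possibly by a lot. How much of the revenue promised by this prior can it secure? Under a matroid constraint, Myerson's auction secures all of it. Chen, Huang, Majdi, and Yan showed that beyond matroids Myerson's auction may secure almost none, and they recovered a guarantee when the prior is very close to the truth. We remove the closeness assumption by changing the auction. For every downward-closed set system of rank $k$ and every product prior, we construct a truthful auction that earns an $\Omega(1/(\log^* k)^3)$ fraction of the prior's optimal revenue on every stochastically dominating product distribution. No regularity is needed, and the true values may even be correlated if their conditional marginals dominate the prior. The standard bucketing argument gives only $\Omega(1/\log k)$. As applications, we obtain approximately max-min optimal auctions, and auctions learned from samples of shaded bids.
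\end{abstract}

\section{Introduction}

Suppose that an auctioneer can serve certain subsets of $n$ bidders, and that each bidder has a private value for being served. If the values come from a known product distribution, the auction of Myerson~\cite{Mye} maximizes the expected revenue. Often the auctioneer knows only a lower bound on this distribution. Past bids may have been shaded, ascending auctions hide the winners' values, and finite data say little about upper tails.

\subsection{Underestimated Priors and Revenue Monotonicity}

Let $\tD$ be the auctioneer's prior, and let the true distribution $D$ stochastically dominate it. It is well known that $\OPT(D)\ge\OPT(\tD)$, but the auction that proves this inequality depends on $D$. \emph{Can a single auction, designed from $\tD$ alone, earn roughly $\OPT(\tD)$ on every such $D$?}

Devanur, Huang, and Psomas~\cite{DHP} proved that Myerson's auction for $\tD$ does so when the feasible sets form a matroid. This property is called \emph{strong revenue monotonicity}. Chen, Huang, Majdi, and Yan~\cite{CHMY} proved that it fails for every other downward-closed set system, and that the multiplicative loss is unbounded already with three bidders. Their positive result, an additive loss of $\epsilon$, needs the marginal distribution functions of $D$ and $\tD$ to agree to within at most $\epsilon/\sqrt{nk}$. These results leave open what other auctions can do when the underestimate is crude. Grouping prices by powers of two gives an $\Omega(1/\log k)$ fraction of $\OPT(\tD)$, where $k$ is the size of a largest feasible set. We know of no better bound in the literature.

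\paragraph{Our Contribution.}
We first observe that no auction can guarantee all of $\OPT(\tD)$ in general (Theorem~\ref{thm:exact}). Our main result is that the loss is at most $O((\log^* k)^3)$, for every downward-closed set system and every product prior (Theorem~\ref{thm:main}). The bound does not depend on the number of bidders or on how far $D$ is from $\tD$. It extends to correlated values, and it degrades only linearly if the prior overestimates tail probabilities by a bounded factor. See Table~\ref{tab}.

Our auction is randomized and truthful in expectation, and we make no claim about its running time. We do not know whether the loss can be made an absolute constant.

\begin{table}[t]
\centering
\caption{Revenue that an auction designed for $\tD$ guarantees on product distributions $D\succeq\tD$.}
\label{tab}
\small
\begin{tabular}{llll}
\toprule
Constraint & Assumption on $D$ & Auction & Guarantee\\
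\midrule
Matroid & none & Myerson's \cite{DHP} & $\OPT(\tD)$\\
Downward-closed & $\epsilon$-close to $\tD$ & Myerson's \cite{CHMY} & $\OPT(\tD)-\epsilon$\\
Downward-closed & none & Myerson's \cite{CHMY} & no positive fraction\\
Downward-closed & none & posted prices & $\OPT(\tD)/O(\log k)$\\
Downward-closed & none & \textbf{Theorem~\ref{thm:main}} & $\OPT(\tD)/O((\log^* k)^3)$\\
\bottomrule
\end{tabular}
\end{table}

The difficulty is that a good auction must be willing to serve the same bidder at many different prices, depending on the other bids. A bidder who can win at several prices pays the lowest, and unexpectedly high bids can put nearly all winners in this position. Our auction considers prices in descending rounds, and the proof has three parts.
\begin{enumerate}
\item Deciding round by round, with one price per bidder in each round, loses only an $O((\log^* k)^2)$ factor on the prior (Section~\ref{sec:policy}).
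\item At the cost of another $O(\log^* k)$ factor, we can ensure that a bidder who declines a price is unlikely to win later, \emph{whatever} the bids are (Section~\ref{sec:plan}).
\item Entropy regularization limits a bidder's influence on later rounds. This makes the allocation monotone, and makes the payments comparable to the prices (Section~\ref{sec:auction}).
\end{enumerate}

\subsection{Robust Design and Learning from Samples}

Strong revenue monotonicity is the main tool behind the tight sample complexity bounds of Guo, Huang, and Zhang~\cite{GHZ} for matroids, in the model of Cole and Roughgarden~\cite{CR}. Chen et al.~\cite{CHMY} extended these bounds beyond matroids. Their argument needs the samples to come from the true distribution, so that the estimate is close to it.

\paragraph{Our Contribution.}
We show that samples from any dominated product distribution suffice to approximate that distribution's optimal revenue (Corollary~\ref{cor:samples}). We also approximate the max-min revenue over any family of distributions whose least element is a product distribution, such as a Kolmogorov ball of any radius (Corollary~\ref{cor:maxmin}). Both approximation factors are $O((\log^* k)^3)$.

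\subsection{Related Works}

Monotonicity of revenue under adding bidders or raising bids was studied by Rastegari, Condon, and Leyton-Brown~\cite{RCL}, Dughmi, Roughgarden, and Sundararajan~\cite{DRS}, and Goel and Khani~\cite{GK}. Arsenis, Drosis, and Kleinberg~\cite{ADK} showed that Myerson's auction tolerates bidders with misspecified priors exactly under matroid constraints. With multiple items, optimal revenue is not monotone~\cite{HR}, although it is approximately monotone for several classes of valuations~\cite{RW,Yao}. Auctions that are robust to small perturbations of the prior appear in~\cite{BCD,GJZ}.

Committing to high values first is the principle behind the algorithms of Rubinstein and Singla~\cite{RS} for downward-closed online selection. When values are revealed one at a time, the best ratio is $\Theta(\log n/\log\log n)$ even with a free choice of order~\cite{Zha}, so our use of batches is essential. Section~\ref{sec:policy} borrows Marton's coupling~\cite{Mar}, the planting argument for the spread lemma~\cite{ALWZ,MNSZ}, and the tower-type increments of strong regularity lemmas~\cite{AFKS}. The accounts in Section~\ref{sec:plan} use Kelly's proportional betting~\cite{Kel}. Entropy regularization was used for truthful mechanisms by Huang and Kannan~\cite{HK}.

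\section{Preliminaries}

\paragraph{Notations.}
We write $x^+=\max\{x,0\}$, and $u\vee v$ for the coordinate-wise maximum. The iterated logarithm $\log^* k$ is taken to be at least $1$.

\subsection{Downward-closed Auctions}

There are $n$ bidders with values in $[0,1]$. The feasible sets of winners form a downward-closed family $\cI$ of rank $k=\max_{S\in\cI}|S|$. We discard bidders who can never be served. An auction maps bids $b$ to a random feasible set, and $x_i(b)$ denotes the probability that bidder $i$ is served. It is \emph{truthful} if, for all bids of the others, bidding one's value maximizes expected utility and makes it nonnegative. We write $M(b)$ and $M(D)$ for the expected revenue of auction $M$ on bids $b$ and on distribution $D$.

We use two results of Myerson~\cite{Mye}. First, an allocation rule admits truthful payments if and only if each $x_i$ is nondecreasing in $b_i$. If $x_i$ is a right-continuous step function of $b_i$, each jump at a point $p\le b_i$ adds $p$ times its height to the expected payment. Second, a product distribution $\tD$ has ironed virtual values $\bar\varphi_i=\bar\varphi_i(v_i)$ such that, with $W(w)=\max_{S\in\cI}\sum_{i\in S}w_i$,
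\begin{equation}\label{eq:myerson}
\OPT(\tD)=\E\, W(\bar\varphi^+),\qquad
\E(\bar\varphi_i-t)^+=\sup_p\,(p-t)\Pr[v_i\ge p]\quad\text{for all } t\ge0 .
\end{equation}

\begin{definition}
Let $0<\alpha\le1$. A possibly correlated distribution $D$ \emph{$\alpha$-dominates} a product distribution $\tD$ if, for every bidder $i$ and every $p>0$, almost surely
\[
\Pr\nolimits_D[v_i\ge p\mid v_{-i}]\ \ge\ \alpha\Pr\nolimits_{\tD}[v_i\ge p].
\]
We write $D\succeq\tD$ when $\alpha=1$. For a product $D$ this is the usual stochastic dominance.
\end{definition}

\subsection{Information Inequalities}

Relative entropy $\KL$ and mutual information $I$ are measured in nats. We use the following standard facts about finite probability spaces (see, e.g., \cite{BLM,Csi}).
\begin{enumerate}
\item[(I1)] If $K_1,\dots,K_r$ are independent given $X$ and $\cF$, then $I(K_1,\dots,K_r;X\mid\cF)\le\sum_jI(K_j;X\mid\cF)$. Conditioning further on a function of $X$ and $\cF$ does not increase $I(K;X\mid\cF)$.
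\item[(I2)] (Shearer's inequality.) If $P$ is a product distribution and a random set $A$ contains each coordinate with probability $\theta$, then the marginals on $A$ satisfy $\E_A\KL(Q_A\|P_A)\le\theta\,\KL(Q\|P)$.
\item[(I3)] We have $\|\sqrt Q-\sqrt P\|_2^2\le\KL(Q\|P)$ and $\E_Q(\ln(Q/P))^+\le\KL(Q\|P)+1$. For Bernoulli distributions with means $\pi\ge q$, we have $\KL(\pi\|q)\ge(\pi-q)^2/(2\pi)$.
\item[(I4)] If $\rho$ maximizes $\Phi(\rho)=\E_\rho f-\tau\KL(\rho\|\nu)$ over a convex set, then every $\rho'$ in the set satisfies $\tau\KL(\rho'\|\rho)\le\Phi(\rho)-\Phi(\rho')$.
\end{enumerate}

\section{Strong Revenue Monotonicity without Closeness}

\subsection{Example of Unavoidable Loss}

A small change to the three-bidder example of~\cite{CHMY} rules out every auction, and not only Myerson's.

\begin{theorem}\label{thm:exact}
For some downward-closed set system and product prior $\tD$, no truthful auction $M$ satisfies $M(D)\ge\OPT(\tD)$ for all product distributions $D\succeq\tD$.
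\end{theorem}

\begin{proof}
Let the maximal feasible sets be $\{1\}$ and $\{2,3\}$. Under $\tD$, bidder $1$ has value $\frac12$. Each other bidder has value $1$ with probability $\frac1{20}$ and value $\frac1{10}$ otherwise, with virtual values $1$ and $\frac1{19}$ respectively. If $M(\tD)=\OPT(\tD)$, then $M$ maximizes virtual welfare on the support of $\tD$. So it serves both $2$ and $3$ whenever either has value $1$. On the point mass at $(\frac12,1,1)$ each of them therefore pays at most $\frac1{10}$, while $\OPT(\tD)\ge\frac12$.
\end{proof}

\subsection{Monotonicity up to an Iterated Logarithm}

\begin{theorem}\label{thm:main}
For every downward-closed set system of rank $k$ and every product prior $\tD$, there is a truthful auction $M$ such that, for all $0<\alpha\le1$ and all $D$ that $\alpha$-dominate $\tD$,
\[
M(D)\ \ge\ \Omega\Big(\frac{\alpha}{(\log^* k)^3}\Big)\cdot\OPT(\tD).
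\]
\end{theorem}

We first replace the prior by finitely many independent offers. For each bidder $i$, let $r_i(p)=p\Pr_{\tD}[v_i\ge p]$ and scan the prices $p=1,\frac12,\frac14,\dots$. Keep $p$ if $r_i(p)$ is positive and at least $16$ times its value at the previously kept price, if any. Only finitely many prices are kept, since $r_i(p)\le p$. Each kept price defines an \emph{offer} $e=(i,p)$, with
\[
p_e=p,\qquad q_e=\Pr\nolimits_{\tD}[v_i\ge p],\qquad r_e=p_eq_e .
\]
A bid $b_i$ \emph{accepts} $e$ if $b_i\ge p_e$. A set $S$ of offers is \emph{feasible} if its bidders are distinct and form a set in $\cI$. Its price is $p(S)=\sum_{e\in S}p_e$.

Let $X$ contain each offer $e$ independently with probability $q_e$. Let $Y_i$ be the highest price of an offer to $i$ in $X$, or $0$ if there is none. Then $T_0=\E\,W(Y)$ is the expected maximum price of a feasible subset of $X$.

\begin{lemma}\label{lem:offers}
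We have $T_0\ge\OPT(\tD)/64$, and $\Pr[Y_i\ge p]\le2\Pr_{\tD}[v_i\ge p]$ for all $i$ and $p>0$.
\end{lemma}

The core of the paper is the next lemma, in which the bids $Y$ are raised by an arbitrary fixed vector.

\begin{lemma}\label{lem:core}
There is a truthful auction $M'$ such that $\E\,M'(Y\vee z)=\Omega(T_0/(\log^* k)^3)$ for every $z\in[0,1]^n$. It depends on the bids only through the accepted offers.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x'$ and $\pi'$ be the allocation and payment rules of $M'$. On bids $v$, auction $M$ samples $Y$ and sets $b=v\vee Y$. It serves $i$ with probability $x'_i(v_i,b_{-i})$ and charges $\pi'_i(v_i,b_{-i})$ in expectation. This is truthful. It is feasible because $x'_i(v_i,b_{-i})\le x'_i(b)$ and $\cI$ is downward-closed.

Condition on $v_{-i}$ and $Y_{-i}$. Then $\pi'_i(\cdot,b_{-i})$ is a nonnegative combination of indicators of intervals $[p,1]$ with $p>0$. By Lemma~\ref{lem:offers} and $\alpha$-dominance, $\Pr[b_i\ge p]\le(1+2/\alpha)\Pr[v_i\ge p]$. Hence $M(D)\ge\frac\alpha3\E\,M'(Y\vee v)$. Now apply Lemma~\ref{lem:core} with $z=v$, followed by Lemma~\ref{lem:offers}.
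\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offers}]
From one offer of a bidder to the next lower one, $q_e$ grows by a factor of at least $32$. This gives the second claim.

For the first, fix $t>0$. Rounding a price $p\ge4t$ down to a power of two loses at most half of $r_i(p)$. So if $r_i(p)>0$, some offer $e$ to $i$ has $p_e\ge2t$ and $r_e\ge r_i(p)/32$. For this offer, $\E(Y_i-t)^+\ge r_e/2$. By~\eqref{eq:myerson}, it follows that $\E(\bar\varphi_i-4t)^+\le64\,\E(Y_i-t)^+$. Let $Y_i'$ equal $\bar\varphi_i^+/4$ with probability $\frac1{16}$, and $0$ otherwise, independently across bidders. Then $\E(Y'_i-t)^+\le\E(Y_i-t)^+$ for all $t\ge0$. As a function of one coordinate $y\ge0$, $W$ is a constant plus $(y-t)^+$ for some $t\ge0$. Replacing the coordinates one at a time gives $T_0\ge\E\,W(Y')\ge\OPT(\tD)/64$.
\end{proof}

\subsection{Reduction to Logarithmically Many Prices}\label{sec:window}

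We now begin the proof of Lemma~\ref{lem:core}, assuming $T_0>0$. Fix a sufficiently large power of two $\Lambda_0$, and let $N_0=2^{\Lambda_0}$. Let $\ell=\log^* k+C_0$, where the constant $C_0$ is sufficiently large given $\Lambda_0$. The constants hidden in bounds involving $\ell$ do not depend on $C_0$.

A \emph{posted-price auction} makes at most one offer to each bidder and serves a most expensive feasible set of accepted offers, breaking ties in a fixed order. It is truthful and collects the posted prices. The bids $Y\vee z$ accept every offer in $X$.

Suppose that offers with prices above $T_0/\ell^4$ contribute at least $T_0/4$ to $T_0$. Split them into $O(\log\ell)$ groups, one for each price up to $2T_0$ and one for all higher prices. Some group contributes $\Omega(T_0/\log\ell)$. If it has a single price, we post its offers and earn this amount. Otherwise we post each bidder's lowest offer in the group. The set $X$ meets this group with probability at most $\frac12$, so we earn at least $\frac12\sum r_e$, where the sum is over posted offers. The group contributes at most $\frac{16}{15}\sum r_e$. In both cases Lemma~\ref{lem:core} follows.

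We may therefore delete these offers. We also delete the offers with prices below $T_0/(4k)$, which contribute at most $T_0/4$. From now on $X$ refers to the remaining offers, and $Y$ is unchanged. The expected maximum price $T$ of a feasible subset of $X$ is at least $T_0/2$. The remaining prices form \emph{levels} $p_j=2^{1-j}p_1$ for $1\le j\le J$, where
\begin{equation}\label{eq:window}
J=\lceil\log_2(8k)\rceil,\qquad p_1\le2T/\ell^4 .
\end{equation}
Posting the best single level would give the $O(\log k)$ factor in Table~\ref{tab}. We instead use the three lemmas of the next section, the last of which completes the proof of Lemma~\ref{lem:core}.

\section{The Descending Auction}

\subsection{Deciding Round by Round}\label{sec:policy}

A \emph{schedule} is a sequence $E_1,E_2,\dots$ of nonempty sets of offers, called rounds. Each round has at most one offer per bidder, and all its prices exceed all prices in later rounds. So there are at most $J$ rounds. The \emph{width} is the largest ratio of two prices in one round. Write $X^d=X\cap E_d$.

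A \emph{policy} is a finite tree of \emph{histories}, each reached with positive probability. At a history $h$ in round $d$, it moves to a random child $h'$ whose law depends only on $h$ and $X^d$. The child specifies a selected set $S(h')\subseteq X^d$, and the union of the selected sets along any path is feasible. The \emph{value} of the policy is the expected price of this union. The \emph{exposure} of an offer $e\in E_d$ at $h$ is
\[
x_e(h)=\Pr[e\in S(h')\mid h,\ e\in X].
\]

\begin{lemma}\label{lem:policy}
For some $N\ge N_0$, there is a schedule of width at most $N$ with a policy of value $\Omega(T/\ell^2)$ whose exposures are all at most $N^{-30}$.
\end{lemma}

The proof uses a dichotomy. A part of the optimum that carries little information about $X$ can be chosen without looking at much lower prices. A part that carries much information has many substitutes, so it survives when each bidder is restricted to one random price per round. We find a scale at which both statements apply to a large part of the optimum.

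\begin{proof}
Let $\Lambda_{t+1}=2^{\Lambda_t/4}$, and let $L=O(\ell)$ be the least positive integer with $\Lambda_L\ge J$. Put $G_t=2^{\Lambda_t/2}=\Lambda_{t+1}^2$ for $t<L$, and $G_L=\infty$. Let $O$ be a most expensive feasible subset of $X$, with fixed tie-breaking, and let $O_j$ be its part at level $j$. Give each offer an independent uniform color in $\{1,\dots,L+1\}$, and set
\[
\mu_j=\frac{\E|O_j|}{L+1},\qquad T'=\sum_jp_j\mu_j=\frac T{L+1}.
\]
The \emph{status} of an offer is whether it lies in $X$. For $0\le t\le L$, write $s=L-t$. Let $\cD_j^t$ consist of all colors, the statuses of all offers of color at most $s$, and the statuses of the level-$j$ offers of color $s+1$. Define
\[
\psi_j^t=\max_K\Big\{\E|K|-\frac{I(K;X\mid\cD_j^t)}{G_t}\Big\},\qquad a_t=\sum_jp_j\psi_j^t ,
\]
where $K$ ranges over random subsets of the offers of color $s+1$ in $O_j$. Note that $a_L=T'$.

Fix $t$, and let $\Lambda=\Lambda_t$, $N=2^\Lambda$, and $\kappa=N^{-31}$. We will construct two policies that meet the width and exposure bounds, and whose values sum to some $V_t$ with
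\begin{equation}\label{eq:Vt}
V_t\ge a_t-a_{t-1}-\frac{60\,T'}{\Lambda_t}\quad\text{if }t\ge1,\qquad
V_t\ge\frac\kappa2\Big(a_0-\frac{T'}{\Lambda_0}\Big)\quad\text{if }t=0 .
\end{equation}
For $t=0$ the number $\kappa$ is a constant. Since $\sum_t60/\Lambda_t\le\frac12$, telescoping gives $\sum_tV_t=\Omega(T')$. One of the $2(L+1)$ policies then proves the lemma.

\paragraph{The Ideal Experiment.}
Draw maximizers $K_j$ for $\psi^t_j$, independently given $X$ and the colors. Since $\psi_j^t\ge0$, we have $I(K_j;X\mid\cD^t_j)\le G_t\mu_j$ for $t<L$. A \emph{slot} is a pair of a bidder and a level, and we identify offers with their slots. Let $Z_j$ be the union of $K_j$ and an independent set that contains each level-$j$ slot independently with probability $\kappa$. We call the joint law of these variables the \emph{ideal law}.

Split the levels into bands of $\Lambda$ consecutive levels, adding empty levels at the end if needed. One policy has a round for each odd band, and the other for each even band. Consider a round and a level $j$ in it. Let $K_<$ be the collection of sets $K_l$ from earlier rounds. Let $H$ consist of $K_<$, the colors, and the statuses of colors at most $s$. Let $\cF_0$ consist of the colors, the statuses of colors at most $s$, and the statuses of color $s+1$ in the bands of earlier rounds. Put $I_j=G_t\sum_{l<j-\Lambda}\mu_l$ if $t<L$. Put $I_j=0$ if $t=L$, in which case there is only one band. By (I1),
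\begin{equation}\label{eq:info}
I(K_<;X\mid\cF_0)\le I_j,\qquad\text{and}\qquad\sum_jp_jI_j\le2^{-\Lambda/2}\,T' .
\end{equation}

\paragraph{The Policy.}
The policy samples the colors, and its own independent copy of the statuses of colors at most $s$. It maintains a variable $H$ with the ideal law, independent of the actual statuses in the current and later bands. A round has three steps.
\begin{enumerate}
\item List the band's offers of color $s+1$. For each, draw $\theta_e$ uniformly from $[0,q_e)$ if $e\in X$, and from $[q_e,1]$ otherwise. Thus the $\theta_e$ are independent and uniform given $H$. Going down the list, put $e$ in a set $X^*$ if $\theta_e<\pi_e$. Here $\pi_e$ is the ideal probability that $e\in X$, given $H$ and given that the earlier statuses on the list agree with $X^*$.
\item Draw the band's sets $K_j$ from their ideal law given $H$ and the statuses $X^*$. \emph{Open} each slot of the band independently with probability $\kappa$. If $t\ge1$, go through the band's levels $j$ from high price to low. Let $Z_j$ be the union of the current $K_j$ and the open level-$j$ slots. Then redraw all of the band's sets $K_l$ from their ideal law given $H$, $X^*$, and the sets $Z_l$ formed so far in this band.
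\item Select each offer in the final sets $K_j$ that lies in $X$ and is the only open slot of its bidder in the band.
\end{enumerate}
Every step preserves the ideal law, with $X^*$ playing the role of the band's statuses. In particular, the union of all selected sets is feasible.

To obtain a schedule, \emph{designate} one slot for each bidder and band. It is the open slot if exactly one is open, and a uniformly random slot otherwise. Draw the designations in advance, and in step 2 open the slots conditionally on them. Let $E_d$ be the designated offers in the band of round $d$. Other offers are never selected, so the policy can sample their statuses itself. Given the designations, a designated slot is its bidder's only open slot with probability at most $\Lambda\kappa\le N^{-30}$, independently of $X$ and of the past. This bounds the exposures. Finally, fix the randomness drawn in advance so that the value is at least its average, and absorb any empty rounds into their neighbors.

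\paragraph{The Value.}
Over both policies, the final sets $K_j$ have expected total price at least $a_t$. An offer $e\in K_j$ can fail to be selected for three reasons.

\emph{(a) The offer is not in $X$.} Given $H$, $X^*$, and the outcome of step 2, this has probability $\lambda_e=(1-q_e/\pi_e)^+$. By the chain rule, $\E\sum_e\KL(\pi_e\|q_e)$ is the ideal mutual information between $K_<$ and the listed statuses, given the rest of $H$. The listed statuses are independent of the statuses in $\cF_0$, so this is at most $I_j$. By (I3), $\E\sum_{e\in X^*}\lambda_e^2=\E\sum_e\pi_e\lambda_e^2\le2I_j$. By Cauchy--Schwarz and~\eqref{eq:info}, the price lost is at most
\[
\sum_jp_j\sqrt{2I_j\mu_j}\ \le\ \sqrt2\cdot2^{-\Lambda/4}\,T'\ \le\ T'/\Lambda .
\]
If $t=0$, the open slots are independent of $X$ and the sets $K_j$. Each remaining offer is then selected with probability $\kappa(1-\kappa)^{\Lambda-1}\ge\kappa/2$, which proves~\eqref{eq:Vt}. Assume now that $t\ge1$.

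\emph{(b) Another slot of the same bidder in the band is open.} That slot lies in some $Z_l\setminus K_l$. By the ideal law, the price lost is at most $\Lambda\kappa T'\le T'/\Lambda$.

\emph{(c) The offer's own slot is not open.} Since $e\in K_j\subseteq Z_j$, it then also belonged to the version of $K_j$ that was used to form $Z_j$. That version and the final one are independent and identically distributed given $H$, $X^*$, and the band's sets $Z_{\le j}$. So we may count these offers in the ideal experiment, as $K''=K_j\cap K'$. Here $K'$ is drawn afresh from the law of $K_j$ given $H$, the listed statuses, and $Z_{\le j}$.

Let $\cF$ consist of the colors and the statuses of colors at most $s+1$. Given $\cF$, $K_<$, and $Z_{\le j}$, the set $K'$ is independent of $X$. The entropy of $K''$ given $K'$ is at most $\E|K'|\le\mu_j$. The relative entropy of $Z_l$ given $K_l$, with respect to the law of the open slots, is $|K_l|\ln(1/\kappa)$. Hence (I1) and~\eqref{eq:info} give
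\[
I(K'';X\mid\cF)\ \le\ I_j+\ln(1/\kappa)\sum_{l\le j}\mu_l+\mu_j .
\]
The right-hand sides, weighted by $p_j$, sum to at most $50\Lambda T'$.

Now exchange the colors $s+1$ and $s+2$ at level $j$. This preserves the joint law of $X$ and the colors. For the new coloring, $K''$ is a candidate in the definition of $\psi_j^{t-1}$, and $\cD_j^{t-1}$ determines $\cF$. By (I1),
\[
\E|K''|\le\psi_j^{t-1}+I(K'';X\mid\cF)/G_{t-1}.
\]
As $G_{t-1}=\Lambda^2$, the price lost is at most $a_{t-1}+50T'/\Lambda$. Adding the three losses proves~\eqref{eq:Vt}.
\end{proof}

\subsection{Limiting the Chance to Win Later}\label{sec:plan}

The exposures in Lemma~\ref{lem:policy} are small only on average over the prior. We need bounds that hold for all bids.

A \emph{plan} for a schedule is a finite tree. A node $u$ in round $d$ has a set $U_u\subseteq E_d$ of \emph{eligible} offers, a map from $U_u$ to a finite set of \emph{buckets}, and a nonempty set of \emph{moves}. A move is a triple $(S,u^0,u^1)$, where $S\subseteq U_u$ and $u^0,u^1$ are children of $u$. Replacing $S$ by a subset gives another move. To \emph{play} a move, toss a fair coin. On heads, select $S$ and go to $u^0$. On tails, select nothing and go to $u^1$. We require that every sequence of plays selects a feasible set. The \emph{sketch} of a move is the set of buckets that $S$ occupies.

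Given $N$, let $c=N^{-15}$, and let $\tau_d$ be the largest price in $E_d$ divided by $N^3$. Let $\nu_u$ be the law of a set that contains each bucket of $u$ independently with probability $8^{-N}$.

\begin{lemma}\label{lem:plan}
For some $N\ge N_0$, there is a schedule of width at most $N$ with a plan that has two properties.
\begin{enumerate}
\item[(P1)] Suppose that a bidder has an eligible offer at $u$. However the moves at $u$ and afterwards are chosen, she has eligible offers at $s$ or more later nodes with probability at most $2N^{10}s^{-4}$.
\item[(P2)] There is a \emph{reference strategy} that, given $u$ and $X^d$, picks a random move with $S\subseteq X^d$. Under the law $\rho_{u,X^d}$ of its sketch, each bucket appears with probability at most $2c$. Its \emph{net value}, defined as the expected price selected minus $\E\sum_d\tau_d\KL(\rho_{u,X^d}\|\nu_u)$, is $\Omega(T/\ell^3)$.
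\end{enumerate}
\end{lemma}

\begin{proof}
We modify the policy of Lemma~\ref{lem:policy} in four steps. Its value is $V=\sum_er_e\E\,x_e(h)$.

\paragraph{Step 1: Active Offers.}
Let $f_i(h)$ be the expected sum, given $h$, of the exposures of bidder $i$'s offers in later rounds. Discard the pairs $(h,e)$ with $x_e(h)<2f_i(h)$, where $e$ is an offer to $i$. For any offer $e'$, the numbers $r_e$ of the same bidder's earlier offers sum to at most $r_{e'}/15$. So the discarded pairs contribute at most $2V/15$.

Starting from the $N$ of Lemma~\ref{lem:policy}, iterate $N\mapsto2^{N/30}$ until $N\ge J$. The intervals $(2^{-N},N^{-30}]$, with the last one extended down to $0$, divide the positive exposures into $O(\ell)$ classes. Keep a class whose remaining pairs contribute $\Omega(V/\ell)$, and use its $N$ from now on. For a pair $(h,e)$ that remains, we say that $e$ and its bidder are \emph{active} at $h$. With $m=\lceil N\rceil+2$, we have
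\begin{equation}\label{eq:tail}
\Pr[\,i\text{ is active at $m$ or more later histories}\mid h\,]\le\tfrac14\qquad\text{if $i$ is active at }h .
\end{equation}
In the last class this holds because $m>J$. In any other class, her expected exposure at her next active history, counted as $0$ if there is none, is at most half her current exposure. Active exposures exceed $2^{-N}$, so the probability is at most $2^{N-m}$.

\paragraph{Step 2: Small Probabilities for Every $X^d$.}
Fix $h$. Let $A$ contain each offer of $E_d$ independently with probability $\frac18$. Run the policy on a hybrid input that agrees with $X^d$ on $A$ and is freshly sampled elsewhere. Let $h^0$ be the resulting child; it has the policy's transition law. Put $\zeta_e=\Pr[e\in S(h^0)\mid A,X\cap A]$, and let $S$ be the set of active $e\in S(h^0)\cap A$ with $\zeta_e\le c$. Then $y_e=\Pr[e\in S\mid X^d]\le c$ for every $X^d$. We claim that
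\begin{equation}\label{eq:keep}
\Pr[e\in S]\ge q_ex_e(h)/16\qquad\text{for every active }e .
\end{equation}
Write $x=x_e(h)$, and condition on $e\in S(h^0)\cap A$, an event of probability $q_ex/8$. Let $Q$ be the conditional law of the other hybrid statuses, and $P$ their product law. Then $\KL(Q\|P)\le\ln(1/x)$, and $\zeta_e/x$ is the likelihood ratio of their marginals on $A\setminus\{e\}$. By (I2) and (I3), the conditional mean of $(\ln(\zeta_e/x))^+$ is at most $\frac18\ln(1/x)+1$. Since $c\ge\sqrt x$, Markov's inequality shows that $\zeta_e>c$ has conditional probability at most $\frac12$. This proves~\eqref{eq:keep}.

Let $V'$ be the expected total price of the sets $S$ along the policy's path. By~\eqref{eq:keep}, $V'=\Omega(T/\ell^3)$.

\paragraph{Step 3: Buckets.}
Let $n_h=\E|S|$ at $h$. For every active $e$,
\[
\E\Big[\sum_{e'\ne e}y_{e'}\ \Big|\ e\in S\Big]\le2^{2N+8}(n_h+1).
\]
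In the last class, this holds because $\sum_{e'}y_{e'}\le k\le2^N$. In any other class, the sum is at most the number of other active offers in $X$. This number is independent of the status of $e$, and by~\eqref{eq:keep} its mean is at most $2^{N+4}n_h$. Also $\Pr[e\in S\mid e\in X]\ge2^{-N-4}$, and the bound follows.

Map the active offers independently and uniformly to $\lceil8^N(n_h+1)\rceil$ buckets. The \emph{load} of a bucket is the sum of $y_e$ over its offers. Remove from $S$ every offer whose bucket has load above $2c$. Given $X^d$, each bucket is now occupied with probability at most $2c$. Given $e\in S$, the other offers add expected load at most $2^{8-N}\le c/2$ to its bucket, so $e$ is removed with probability at most $\frac12$. Fix a map that retains at least half of the expected price. Let $g_i(h)$ be the expected price of bidder $i$'s offer in the resulting set $S$. Along the policy's path, the numbers $g_i(h)$ have expected total at least $V'/2$.

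\paragraph{Step 4: Accounts.}
A node $u$ of the plan is a path of the policy, ending at some $h$, together with a second child recorded at each step of the path. For any two children $h^0,h^1$ of $h$, possibly equal, let $u^0$ extend $u$ by following $h^0$ and recording $h^1$. Let $u^1$ follow $h^1$ and record $h^0$. The moves are all triples $(S,u^0,u^1)$ with $S\subseteq S(h^0)\cap U_u$. Every sequence of plays is then feasible.

It remains to define $U_u$. Fix a bidder $i$. For each $a\ge1$, let $G^a(h)$ be the conditional expectation, given $h$, of $g_i$ at her $a$-th active history. We count this as $0$ if there is no such history. She has an \emph{account} $w^a$, initially $1$, which evolves by two rules until her $a$-th active history.
\begin{itemize}
\item When the path follows $h'$ and records $h''$, multiply $w^a$ by $2G^a(h')/(G^a(h')+G^a(h''))$. This factor is taken to be $1$ if the denominator is zero.
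\item On arriving at her $b$-th active history, with $b<a$, replace $w^a$ by $\min\{w^a,(a-b)^{-5}\}$.
\end{itemize}
Her $a$-th active offer is eligible if $w^a\ge N^{-10}$ at that time. Inactive offers are never eligible.

\paragraph{Proof of (P1).}
For any move, the factors for heads and tails average to $1$. So each account is a nonnegative supermartingale under any choice of moves. Starting from her $b$-th active history, her $a$-th active offer is therefore eligible with probability at most $N^{10}(a-b)^{-5}$. Summing over $a\ge b+s$ gives (P1).

\paragraph{Proof of (P2).}
The reference strategy generates $h^0$ and $S$ as in Steps 2 and 3, draws $h^1$ independently from the policy's transition law, and plays $(S\cap U_u,u^0,u^1)$. The followed and recorded children are independent samples from that transition law. Call the resulting law of the path of nodes $P$. At each node, bidder $i$ contributes $g_i(h)/2$ in expectation if her offer is eligible.

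Fix $i$ and $a$ such that $G^a$ is positive at the root. Let $Q$ be $P$ reweighted in proportion to $g_i$ at her $a$-th active history. We show that at this history
\begin{equation}\label{eq:account}
Q[\,w^a<N^{-10}\,]\le\tfrac12 .
\end{equation}
Under $Q$, the followed child $h'$ has likelihood ratio $\lambda=G^a(h')/G^a(h)$ with respect to $P$, and the law of the recorded child is unchanged. The account's factor is $\gamma=2\lambda/(\lambda+\lambda')$, where under $P$ the variables $\lambda,\lambda'$ are i.i.d.\ with mean $1$. Let $\eta=1-\E_P\sqrt\lambda$, which is determined by $h$. By Jensen's inequality,
\begin{equation}\label{eq:step}
\E_Q\gamma^{-1/2}\le\E_P\sqrt{\tfrac{\lambda(\lambda+1)}2}
=1-\tfrac12\E_P\Big(\sqrt\lambda-\sqrt{\tfrac{\lambda+1}2}\Big)^2
\le1-\tfrac1{32}\E_P(\sqrt\lambda-1)^2=1-\tfrac\eta{16}.
\end{equation}

Consider the block of steps from her $b$-th to her $(b+m)$-th active history, where $b+m\le a$, and condition on its start. Over this block, let $\Gamma$ and $\Pi$ be the products of the $\gamma$'s and the $\lambda$'s, and let $\Sigma$ be the sum of the $\eta$'s. The block is always completed under $Q$. By~\eqref{eq:tail}, it follows that $\E_Q\Pi^{-1}\le\frac14$, and so $\E_Q\Pi^{-1/2}\le\frac12$.

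Let $\Pi_0$ be the product of the $\lambda$'s, stopped just before the running sum of the $\eta$'s would exceed $\frac14$. In each step $\E_Q\lambda^{-1/2}=1-\eta$ and $\E_Q\lambda^{-1}\le1$. The stopped product of the factors $1-\eta$ is at least $\frac34$, so $\E_Q\Pi_0^{-1/2}\ge\frac34$ and $\E_Q\Pi_0^{-1}\le1$. Since $\Pi_0=\Pi$ when $\Sigma\le\frac14$, Cauchy--Schwarz gives
\[
\tfrac34\le\E_Q\Pi_0^{-1/2}\le\tfrac12+\sqrt{Q[\Sigma>\tfrac14]} .
\]
Thus $Q[\Sigma>\frac14]\ge\frac1{16}$. By~\eqref{eq:step}, $\E_Q[\Gamma^{-1/2}\exp(\Sigma/16)]\le1$. Another use of Cauchy--Schwarz gives
\[
\E_Q\Gamma^{-1/4}\le\big(\E_Q\exp(-\Sigma/16)\big)^{1/2}\le\beta
\]
for an absolute constant $\beta<1$.

Let $\Gamma_b$ be the product of the $\gamma$'s from her $b$-th active history to her $a$-th, and let $\Gamma_0$ be the product from the root. Each step has $\E_Q\gamma^{-1/4}\le1$. Hence $\E_Q\Gamma_0^{-1/4}\le1$, and $\E_Q\Gamma_b^{-1/4}\le\beta^{\lfloor(a-b)/m\rfloor}$ for $b\ge1$. The final value of $w^a$ is the minimum of $\Gamma_0$ and the numbers $(a-b)^{-5}\Gamma_b$ for $1\le b<a$. By Markov's inequality,
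\[
Q[\,w^a<N^{-10}\,]\le N^{-10/4}\Big(1+\sum_{s\ge1}s^{5/4}\beta^{\lfloor s/m\rfloor}\Big)=O(N^{-10/4}m^{9/4})=O(N^{-1/4}),
\]
with an absolute hidden constant. This proves~\eqref{eq:account}.

The reference strategy therefore selects expected price at least $V'/8$. Finally, every sketch $\sigma$ satisfies $\ln(1/\nu_u(\sigma))\le3N|\sigma|+4(n_h+1)$. So the expected relative entropy at $u$ is at most $4N(n_h+1)$. Since $\tau_d$ is at most $N^{-2}$ times every price in $E_d$, the total deduction is at most $4V'/N+p_1$. By~\eqref{eq:window} and the choice of $C_0$, the net value is $\Omega(T/\ell^3)$.
\end{proof}

\subsection{Truthfulness and Revenue}\label{sec:auction}

\begin{lemma}\label{lem:auction}
Given a plan as in Lemma~\ref{lem:plan}, there is a truthful auction $M'$ such that, for every $z$, the revenue $\E\,M'(Y\vee z)$ is at least $\frac18$ of the net value. It depends on the bids only through the accepted offers.
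\end{lemma}

\begin{proof}
Let $V(u)$ be the net value of the reference strategy started at $u$. The \emph{score} of a move is $\frac12(p(S)+V(u^0)+V(u^1))$. The auction starts at the root and does the following at a node $u$ in round $d$.
\begin{enumerate}
\item For each set $\sigma$ of buckets, find the move of highest score among those whose offers are all accepted and whose sketch is contained in $\sigma$. Break ties in a fixed order, and let $f(\sigma)$ be the score.
\item Let $\rho$ maximize $\Phi(\rho)=\E_\rho f-\tau_d\KL(\rho\|\nu_u)$ over the laws of $\sigma$ in which each bucket appears with probability at most $2c$.
\item Draw $\sigma\sim\rho$ and play its move.
\end{enumerate}
At the end, consider a bidder who was selected through the $s$-th eligible offer that she accepted along the path. She is served with probability $\omega_s=1-\frac1{2s}$. Payments follow Myerson's formula.

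\paragraph{The Selected Offers Have a High Price.}
Let the bids be $Y\vee z$. The run before round $d$ depends only on $z$, the auction's coins, and the statuses of offers with prices above those in $E_d$. So it is independent of $X^d$. Every offer in $X^d$ is accepted, and $\rho_{u,X^d}$ is a candidate in step 2. Since $\E_\rho f\ge\Phi(\rho)\ge\Phi(\rho_{u,X^d})$, the expected score of the chosen move, given the past, is at least $V(u)$. Thus the price selected so far plus $V(u)$ is a submartingale, and the expected total price selected is at least the net value.

It remains to show that the allocation is monotone, and that each bidder's expected payment is at least $\frac18$ of the expected price at which she is selected.

\paragraph{The Influence of One Offer.}
Fix bidder $i$ and the other bids. Let $e\in E_d$ be one of her offers. Compare a \emph{high} bid that accepts $e$ and her later offers with a \emph{low} bid that accepts only the later ones. The two runs agree before round $d$, so condition on the node $u$. If $e\notin U_u$, the runs and her service probabilities are identical. Otherwise, use primes for the high bid, and let $y$ be the probability that the move chosen at $u$ under the high bid contains $e$.

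For each $\sigma$, the best move changes only if the new one contains $e$. In that case $0\le f'(\sigma)-f(\sigma)\le p_e/2$, because $e$ can be dropped from the move. Hence
\[
\Phi(\rho')\ge\Phi'(\rho')-p_ey/2\ge\Phi(\rho)-p_ey/2 .
\]
By (I4), $\KL(\rho'\|\rho)\le N^3y/2$. Let $\chi$ and $\chi'$ be the laws of the chosen move. We can pass from $\chi$ to $\chi'$ by first replacing $\rho$ with $\rho'$, and then changing the move on an event of probability $y$. By (I3) and the triangle inequality,
\begin{equation}\label{eq:hellinger}
\|\sqrt{\chi'}-\sqrt\chi\|_2^2\le N^3y+4y\le2N^3y .
\end{equation}

Given the move at $u$, let $\phi_s$ be the probability that she is selected through her $s$-th eligible offer after $u$. This function of the move is the same for both bids. By (P1) and the bucket constraint in step 2,
\[
0\le\phi_s\le2N^{10}s^{-4}\cdot2c=4N^{-5}s^{-4}.
\]
Let $F_s=\E_\chi\phi_s$ and $F'_s=\E_{\chi'}\phi_s$. By~\eqref{eq:hellinger}, $\Delta_s=|\sqrt{F'_s}-\sqrt{F_s}|$ satisfies $\Delta_s^2\le8N^{-2}s^{-4}y$. Put $\delta_s=\frac12(\omega_{s+1}-\omega_s)=\frac1{4s(s+1)}$ and $\epsilon_s=128N^{-2}s^{-2}y$. Then
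\begin{equation}\label{eq:compare}
|F'_s-F_s|\le2\Delta_s\sqrt{F_s}+\Delta_s^2\le\delta_sF_s+\epsilon_s,\qquad\text{and}\qquad\sum_s\epsilon_s\le\frac y{16}.
\end{equation}

\paragraph{Monotonicity.}
Under the high bid, $e$ is her first accepted eligible offer, and the index of each later one increases by one. By~\eqref{eq:compare}, raising the bid changes her service probability by
\[
\omega_1\cdot\frac y2+\sum_s\big(\omega_{s+1}F'_s-\omega_sF_s\big)\ \ge\ \frac y4-\sum_s\epsilon_s\ \ge\ \frac y8 .
\]
So the allocation is monotone. Averaging over $u$, with $y=0$ when $e\notin U_u$, her expected payment increases by at least $p_e\E[y]/8$.

\paragraph{Payments.}
If she is selected through her $s$-th accepted eligible offer, define her \emph{credit} to be $2-\omega_s$ times its price. Otherwise her credit is $0$. Her credit is at least the price at which she is selected. All prices after round $d$ are below $p_e$. So~\eqref{eq:compare} also holds for the price-weighted versions $\hat F_s,\hat F'_s$ of $F_s,F'_s$, with error $p_e\epsilon_s$ in place of $\epsilon_s$. Given $u$, raising the bid therefore changes her expected credit by
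\[
(2-\omega_1)\,p_e\cdot\frac y2+\sum_s\Big((2-\omega_{s+1})\hat F'_s-(2-\omega_s)\hat F_s\Big)\ \le\ \frac34p_ey+2p_e\sum_s\epsilon_s\ \le\ p_ey .
\]
Both payment and credit vanish when she accepts no offer of the schedule. Raising her bid one offer at a time shows that her expected payment is always at least $\frac18$ of her expected credit.
\end{proof}

\section{Applications in Robust Design and Learning}

Suppose that the auctioneer knows only a family $\mathcal P$ that contains the true distribution.

\begin{corollary}\label{cor:maxmin}
Consider a downward-closed set system of rank $k$. Suppose that $\mathcal P$ contains a product distribution $\tD$ with $D\succeq\tD$ for all $D\in\mathcal P$. Then, with the supremum taken over truthful auctions,
\[
\frac{\OPT(\tD)}{O((\log^* k)^3)}\ \le\ \sup_M\inf_{D\in\mathcal P}M(D)\ \le\ \OPT(\tD).
\]
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}. For the upper bound, take $D=\tD$.
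\end{proof}

For example, let $\mathcal P$ consist of the product distributions whose marginal distribution functions are within $\delta$ of given functions $F_i$. Its least element has distribution functions $\min\{1,F_i+\delta\}$ on $[0,1]$. The corollary holds for every $\delta$, and its ratio does not depend on $n$ or $\delta$.

Next suppose that the data consist of bids which lie below the values by unknown amounts.

\begin{corollary}\label{cor:samples}
Consider a downward-closed set system of rank $k$. From $O(\frac{nk}{\epsilon^2}\log\frac{nk}{\epsilon\delta})$ samples of an unknown product distribution $B$, one can construct a truthful auction $M$ with the following guarantee. With probability at least $1-\delta$, simultaneously for all $D\succeq B$,
\[
M(D)\ \ge\ \frac{\OPT(B)-\epsilon}{O((\log^* k)^3)} .
\]
\end{corollary}

\begin{proof}
Chen et al.~\cite[Lemmas 2.3 and 4.2]{CHMY} construct from this many samples a product distribution $\tilde E$ such that, with probability at least $1-\delta$, both $B\succeq\tilde E$ and $\OPT(\tilde E)\ge\OPT(B)-\epsilon$. Apply Theorem~\ref{thm:main} to the prior $\tilde E$.
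\end{proof}

\end{document}
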